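\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Mb}{\overline{M}}
\newcommand{\jh}{\hat{\jmath}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[The Ginzburg-Landau Neumann problem]{A short proof of energy concentration for the Ginzburg-Landau Neumann problem on manifolds with boundary}
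\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider solutions of the Ginzburg-Landau equation on a compact manifold $M^{n}$ ($n\geq 3$), with homogeneous Neumann condition and energy $O(|\log\ep|)$. Cheng proved that if $\partial M$ is convex, then the normalized energy converges along a subsequence to the energy of a harmonic $1$-form plus the weight of a rectifiable $(n-2)$-varifold that is stationary with free boundary. We give a short, self-contained proof, which also removes the convexity assumption. A single compactness statement, obtained from the div-curl lemma, yields both the $\eta$-ellipticity theorem and the convergence away from the vortices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of main result}
Let $\Mb=M\cup\partial M$ be a smooth compact Riemannian manifold of dimension $n\geq 3$, isometrically embedded in some $\RR^{N}$, and let $\nu$ be the inward unit normal of $\partial M$. We are concerned with smooth solutions $u:\Mb\to\CC$ of
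\begin{equation}\label{GL}
\left\{
\begin{array}{rll}
-\Delta u&=\ep^{-2}(1-|u|^{2})u&\text{in }M,\\
\partial_{\nu}u&=0&\text{on }\partial M.
\end{array}
\right.
\end{equation}
These are the critical points of
\[
E_{\ep}(u)=\int_{M}e_{\ep}(u)\dvol,\qquad e_{\ep}(u)=\frac{|du|^{2}}{2}+\frac{(1-|u|^{2})^{2}}{4\ep^{2}}.
\]

When $E_{\ep}=O(|\log\ep|)$, the vortices of critical points converge to generalized minimal submanifolds of codimension two. For the Dirichlet problem in Euclidean domains, this was proved by Rivi\`ere (\cite{riv}) and Lin and Rivi\`ere (\cite{lr1}) for minimizers, and by Lin and Rivi\`ere (\cite{lr2}, $n=3$) and Bethuel, Brezis and Orlandi (\cite{bbo}) for general solutions. Without Dirichlet data, part of the energy may remain diffuse. The splitting into a diffuse and a concentrated part is due to Bethuel, Orlandi and Smets (\cite{bosring}, \cite{bospara}) and, on closed manifolds, to Stern (\cite{stern}). Chiron (\cite{chiron}) studied the Neumann problem in Euclidean domains. The following theorem was proved by Cheng (\cite{cheng}, Theorem 1.1) for $M$ oriented and $\partial M$ convex. Our purpose is to give a simpler proof, in which these two hypotheses are not needed.

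\begin{thm}\label{main}
Let $u_{k}$ solve \eqref{GL} with $\ep=\ep_{k}\to0$, and suppose that
\begin{equation}\label{energybound}
E_{\ep_{k}}(u_{k})\leq K_{0}|\log\ep_{k}|\quad\text{for all }k.
\end{equation}
Put $\mu_{k}=|\log\ep_{k}|^{-1}e_{\ep_{k}}(u_{k})\dvol$. After passing to a subsequence, one can find a closed, countably $(n-2)$-rectifiable set $\Sigma\subset\Mb$ of finite $H^{n-2}$-measure, and a smooth $1$-form $\psi$ on $\Mb$ with $d\psi=0$, $d^{\ast}\psi=0$ and $\psi(\nu)=0$ on $\partial M$, with the following properties.
\begin{enumerate}
\item[(1)] The $\mu_{k}$ converge as measures on $\Mb$ to
\[
\mu=\frac{|\psi|^{2}}{2}\dvol+\mu_{s},
\]
where $\mu_{s}\geq0$ and $\supp(\mu_{s})=\Sigma$.
\item[(2)] At every $p\in\Sigma$, the limit $\Theta(\mu_{s},p)=\lim_{r\to0}r^{2-n}\mu_{s}(B^{N}_{r}(p)\cap\Mb)$ exists and is positive and finite. The rectifiable varifold $V=(\Sigma,\Theta(\mu_{s},\cdot))$ satisfies
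\begin{equation}\label{stationary}
\delta V(X)=\int_{\Sigma}\Div_{T_{y}\Sigma}X(y)\,\Theta(\mu_{s},y)\,dH^{n-2}(y)=0
\end{equation}
whenever $X$ is a $C^{1}$ vector field on $\Mb$ with $\langle X,\nu\rangle=0$ on $\partial M$.
\end{enumerate}
\end{thm}

As in \cite{cheng}, we call the vector fields in (2) \textit{admissible}, and we express \eqref{stationary} by saying that $V$ is \textit{stationary with free boundary}.

\begin{rmk}
Let us compare the proof with the existing ones.
\begin{enumerate}
\item[(1)] The central point is the $\eta$-ellipticity theorem, according to which a vortex costs energy at least $\eta|\log\ep|$. In \cite{bbo} it is derived from an energy decay inequality, proved by estimating one by one the pieces of a Hodge decomposition of $u\times du$. The later versions in \cite{chiron}, \cite{stern} and \cite{cheng} follow this scheme, and the recent work \cite{dry} also builds on \cite{bbo} and \cite{chiron}. After reflection across $\partial M$ the metric is only Lipschitz, and for this reason \cite{cheng} has to develop pointwise bounds for Green matrices of elliptic systems with rough coefficients. We need neither the decay inequality nor these bounds.
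\item[(2)] To identify the diffuse part, \cite{cheng} proves pointwise and higher-order estimates, starting from a Bochner formula. This is where convexity enters. Rectifiability is then deduced from Preiss' theorem. None of these tools is used below. In exchange, we only obtain $L^{2}_{\loc}$ convergence of the normalized forms $u_{k}\times du_{k}$ away from $\Sigma$, whereas \cite{cheng} obtains $C^{1}_{\loc}$ convergence as an intermediate result.
\item[(3)] Pigati and Stern (\cite{ps}, Section 2.1) give a concise proof of the interior statement. It takes as input the $\eta$-ellipticity theorem, the estimates of \cite{bos}, and bounds for the Green operator of the Hodge Laplacian. Here no result about the Ginzburg-Landau equation is assumed.
\end{enumerate}
\end{rmk}

\begin{rmk}
Many ingredients are borrowed, although we prove them again.
\begin{enumerate}
\item[(1)] Reflection across $\partial M$ is used in \cite{chiron} and \cite{cheng}, and the latter contains the monotonicity formula for Lipschitz metrics. The truncation of $u\times du$, the control of its differential through a Newtonian potential and monotonicity, and the choice of a good scale by pigeonholing all come from \cite{bbo} and its predecessors \cite{riv}, \cite{lr1}, \cite{lr2}.
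\item[(2)] We define $\Sigma$ as a limit of vortex sets, as in \cite{ps}, and extend $\psi$ across $\Sigma$ by a variant of the capacity argument of \cite{cheng}. The blow-up in Section 7 is in essence that of Ambrosio and Soner (\cite{as}), with boundary test fields like those in Section 7 of \cite{cheng}.
\item[(3)] Combining the conservation law $d^{\ast}(u\times du)=0$ with compensated compactness is classical for harmonic maps into spheres (see \cite{helein}, and \cite{melcher} for their Ginzburg-Landau approximation). What appears to be new is Proposition \ref{compactness}, and the observation that it can replace both the decay inequality and the regularity theory.
\end{enumerate}
\end{rmk}

\subsection{Outline of proof}
By reflection, the local analysis reduces to solutions on a ball carrying a Lipschitz metric. Call $Z=\{|u|^{2}\leq1/2\}$ the vortex set.

\vskip2mm
\noindent\textbf{Step 1: Compactness and $\eta$-ellipticity.}
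Suppose that $Z$ has volume $o(\ep^{2})$. Then a truncation of the co-closed form $u\times du$ is, after normalization, almost closed in $W^{-1,2}$. The div-curl lemma shows that the normalized energy density converges in $L^{1}_{\loc}$ to that of a harmonic $1$-form. If a vortex had energy $o(|\log\ep|)$, the monotonicity formula would give a scale at which this applies and at which the energy in $B_{s}$ is proportional to $s^{n-2}$. No non-zero harmonic form behaves in this way.

\vskip2mm
\noindent\textbf{Step 2: The set $\Sigma$ and the form $\psi$.}
We let $\Sigma$ be the set where the vortex sets accumulate, and $\psi$ the weak limit of $|\log\ep_{k}|^{-1/2}u_{k}\times du_{k}$. On $\Sigma$, $\eta$-ellipticity bounds the density of $\mu$ from below. Away from $\Sigma$ there are no vortices, so the compactness statement applies a second time and identifies $\mu$.

\vskip2mm
\noindent\textbf{Step 3: Rectifiability and stationarity.}
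The concentrated part of the limiting stress-energy tensor is divergence-free. A blow-up at a typical point shows at once that $\mu_{s}$ has a tangent plane and that the tensor is the projection onto it.

\subsection{Organization of the paper}
Sections 2 to 4 contain the notation, the reflection and the monotonicity formula. Steps 1, 2 and 3 occupy Sections 5, 6 and 7, respectively.

\section{Notation and terminology}

\subsection{Basic conventions}
Open balls in $\RR^{n}$ and $\RR^{N}$ are written $B_{r}(x)$ and $B_{r}^{N}(p)$, with $B_{r}=B_{r}(0)$. We write $\delta$ for the Euclidean metric, $|E|$ for Lebesgue measure, $H^{m}$ for Hausdorff measure and $\omega_{m}$ for the volume of the unit $m$-ball. Measures on $\Mb$ are also regarded as measures on $\RR^{N}$. The metric is used to identify $2$-tensors with endomorphisms. Given $u=u^{1}+iu^{2}$ and $\ep$, we set
\begin{gather*}
w=1-|u|^{2},\qquad W=\frac{w^{2}}{4\ep^{2}},\qquad e=\frac{|du|^{2}}{2}+W,\qquad Z=\{|u|^{2}\leq 1/2\},\\
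j=u\times du=u^{1}du^{2}-u^{2}du^{1},\qquad du\otimes du=du^{1}\otimes du^{1}+du^{2}\otimes du^{2}.
\end{gather*}
The same objects for $(u_{k},\ep_{k})$ carry a subscript $k$. Positive constants $c$ and $C$ may change from line to line, but never depend on $k$ or $\ep$.

\subsection{Local solutions and local coordinates}

\begin{defi}
Let $\Lambda\geq2$. A triple $(u,\ep,g)$ is a \textit{$\Lambda$-solution} if
\begin{enumerate}
\item[(1)] $g$ is a metric on $B_{1}$ with $\Lambda$-Lipschitz components and $\Lambda^{-1}\delta\leq g\leq\Lambda\delta$;
\item[(2)] $u\in C^{2}(B_{1};\CC)$ satisfies $|u|\leq1$ and $|du|_{g}\leq\Lambda/\ep$;
\item[(3)] $-\Delta_{g}u=\ep^{-2}(1-|u|^{2})u$ almost everywhere.
\end{enumerate}
\end{defi}

For $p\in M$, let $F_{p}$ parametrize a neighborhood of $p$ by normal coordinates. For $p\in\partial M$, use Fermi coordinates $(x',x^{n})$ instead, where $x'$ are normal coordinates of $\partial M$ at $p$ and $x^{n}\geq0$ is the distance to $\partial M$. In these the metric is $(dx^{n})^{2}+\sum_{a,b<n}g_{ab}\,dx^{a}dx^{b}$. For small $s>0$, define $\Phi:B_{1}\to\Mb$ by
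\[
\Phi(x)=F_{p}(sx)\ \text{ if }p\in M,\qquad\Phi(x)=F_{p}(sx',s|x^{n}|)\ \text{ if }p\in\partial M.
\]
We call $\Phi$ a \textit{chart at $p$}, although in the second case it is two-to-one off $\{x^{n}=0\}$. In both cases $\Phi$ is an open map into $\Mb$, and $\Phi^{\ast}g$ is a Lipschitz metric equal to $s^{2}\delta$ at the origin. We fix finitely many charts such that the sets $\Phi(B_{1/2})$ cover $\Mb$, and call them \textit{the atlas}.

\subsection{Two classical results}
Besides textbook facts on scalar linear elliptic equations and on differentiation of measures, we use the following.

\begin{lemm}[Div-curl lemma; \cite{murat}, \cite{tartar}]\label{divcurl}
Let vector fields $Y_{k}$ and $1$-forms $b_{k}$ converge weakly in $L^{2}$ to $Y$ and $b$ on a ball of $\RR^{n}$. If $\partial_{i}Y_{k}^{i}=0$ and $db_{k}\to0$ in $W^{-1,2}$, then $b_{k}(Y_{k})\to b(Y)$ as distributions.
\end{lemm}

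\begin{lemm}[\cite{simon}, Theorem 11.8]\label{tangent}
Let $\sigma$ be a Radon measure on $\RR^{N}$. Suppose that for $\sigma$-a.e. $p$ there are an $m$-dimensional subspace $\Pi_{p}$ and $\vartheta(p)\in(0,\infty)$ such that the measures $E\mapsto r^{-m}\sigma(p+rE)$ converge to $\vartheta(p)H^{m}\llcorner\Pi_{p}$ as $r\to0$. Then the set $S$ of such points is countably $m$-rectifiable, and $\sigma=\vartheta H^{m}\llcorner S$.
\end{lemm}

In this situation $\Pi_{p}$ is by definition the approximate tangent plane $T_{p}S$.

\section{Basic properties of solutions}

Let $u$ be a solution of \eqref{GL} or a $\Lambda$-solution, and let $X$ be a $C^{1}$ vector field. Taking the cross product of the equation with $u$, and its scalar products with $u$ and with $du(X)$, we find that almost everywhere
\begin{gather}
d^{\ast}j=0,\label{coclosed}\\
-\Delta w+2\ep^{-2}|u|^{2}w=2|du|^{2},\label{modulus}\\
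\Div\big(eX-du(X)\cdot\nabla u\big)=e\Div X-\langle du\otimes du,\nabla X\rangle.\label{stress}
\end{gather}
Each divergence here is that of a locally Lipschitz vector field, so we may integrate by parts freely.

\begin{lemm}\label{reflection}
For each chart $\Phi$ there is a $\Lambda$ such that $(u\circ\Phi,\ep,\Phi^{\ast}g)$ is a $\Lambda$-solution whenever $u$ solves \eqref{GL} with $\ep<1/2$.
\end{lemm}

\begin{proof}
The even extension of a smooth function with vanishing normal derivative is $C^{2}$. Thus $u\circ\Phi\in C^{2}(B_{1})$, and it solves the equation off $\{x^{n}=0\}$.

Multiply \eqref{modulus} by $w_{-}=\min\{w,0\}$ and integrate over $M$. Since $\partial_{\nu}w=0$, we get $\int_{M}|dw_{-}|^{2}+2\ep^{-2}|u|^{2}w_{-}^{2}\leq0$. Hence $|u|\leq1$.

Finally, let $\Psi$ belong to the atlas and let $x\in B_{1/2}$. On $B_{1}$, the function $v(y)=u(\Psi(x+\ep y))$ satisfies $|v|\leq1$ and $|\Delta v|\leq1$, for a metric with uniform ellipticity and Lipschitz bounds. The interior $W^{2,q}$ estimate with $q>n$ (\cite{gt}, Theorem 9.11) gives $|dv(0)|\leq C$. So $|du|\leq C/\ep$ on $\Mb$.
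\end{proof}

\section{The energy monotonicity formula}

In this section $(u,\ep,g)$ is a $\Lambda$-solution, and constants depend only on $n$ and $\Lambda$. For $x\in B_{1/2}$ and $r\leq\frac12\Lambda^{-1/2}$, consider the ellipsoid
\[
D_{r}(x)=x+g(x)^{-1/2}B_{r}\subset B_{1}.
\]

\begin{prop}\label{monotonicity}
There are $r_{0},\chi>0$ such that for $x\in B_{1/2}$ and $0<r\leq r_{0}$, the quantity
\[
\theta(x,r)=\exp(\chi r)\,r^{2-n}\int_{D_{r}(x)}e\dvol
\]
satisfies
\begin{equation}\label{mono}
\partial_{r}\theta(x,r)\geq r^{1-n}\int_{D_{r}(x)}W\dvol.
\end{equation}
\end{prop}

\begin{proof}
Use the affine coordinates $y\mapsto x+g(x)^{-1/2}y$. Then $D_{r}(x)$ becomes $B_{r}$, the metric is $\delta+O(|y|)$, and its Christoffel symbols are bounded. Put $J(r)=\int_{B_{r}}e\dvol$, and integrate \eqref{stress} over $B_{r}$ with $X=y^{i}\partial_{i}$.

Since $\nabla X=I+O(r)$, the right-hand side of \eqref{stress} is $(n-2)e+2W+O(r)e$. On $\partial B_{r}$, the Euclidean normal component of $eX-du(X)\cdot\nabla u$ is $r(e-|\partial_{r}u|^{2}+O(r)e)$. Therefore
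\[
(n-2-Cr)J(r)+2\int_{B_{r}}W\dvol\leq(1+Cr)\,rJ'(r).
\]
Choose $r_{0}\leq\frac12\Lambda^{-1/2}$ with $Cr_{0}\leq1$, and let $\chi=(n-1)C$. Dividing by $1+Cr$ gives $rJ'\geq(n-2-\chi r)J+\int_{B_{r}}W\dvol$, which implies \eqref{mono}.
\end{proof}

\begin{coro}\label{potential}
For every $x\in B_{1/2}$,
\[
\int_{B_{1}}\frac{W(y)}{|x-y|^{n-2}}\,dy\leq C\int_{B_{1}}e\dvol.
\]
\end{coro}

\begin{proof}
The function $t(y)=|g(x)^{1/2}(y-x)|$ is comparable to $|y-x|$. By Fubini's theorem and \eqref{mono},
\[
\int_{B_{1}}\big(t^{2-n}-r_{0}^{2-n}\big)_{+}W\dvol=(n-2)\int_{0}^{r_{0}}r^{1-n}\int_{D_{r}(x)}W\dvol\,dr\leq(n-2)\,\theta(x,r_{0}).
\]
Both $\theta(x,r_{0})$ and $r_{0}^{2-n}\int_{B_{1}}W\dvol$ are at most $C\int_{B_{1}}e\dvol$.
\end{proof}

\section{The \texorpdfstring{$\eta$}{eta}-ellipticity theorem}

Because Lipschitz metrics are allowed, one statement covers both interior and boundary points.

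\begin{thm}\label{eta}
There are $\eta,\ep_{0}>0$, depending only on $n$ and $\Lambda$, such that every $\Lambda$-solution with $\ep<\ep_{0}$ and $|u(0)|^{2}\leq1/2$ satisfies
\[
\int_{B_{1}}e\dvol\geq\eta|\log\ep|.
\]
\end{thm}

\subsection{Strong compactness}
The next proposition is the heart of the paper. The normalizing constants $L_{k}$ are left free because we shall use it with two different choices.

\begin{prop}\label{compactness}
Let $(u_{k},\ep_{k},g_{k})$ be $\Lambda$-solutions with $g_{k}\to g$ uniformly, and let $L_{k}\geq c>0$. Assume that
\begin{equation}\label{hypotheses}
\int_{B_{1}}e_{k}\dvol_{g_{k}}\leq CL_{k},\qquad\ep_{k}^{2}L_{k}\to0,\qquad\ep_{k}^{-2}|Z_{k}|\to0,
\end{equation}
and that $L_{k}^{-1/2}j_{k}\rightharpoonup\psi$ weakly in $L^{2}(B_{1})$. Then $\psi$ is weakly closed and $g$-co-closed in $B_{1/2}$, and
\begin{equation}\label{strong}
L_{k}^{-1}du_{k}\otimes du_{k}\to\psi\otimes\psi,\qquad L_{k}^{-1}e_{k}\to\tfrac12|\psi|_{g}^{2}\qquad\text{in }L^{1}_{\loc}(B_{1/2}).
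\end{equation}
\end{prop}

\begin{proof}
Fix a smooth function $f:[0,1]\to[1,\infty)$ with $f(t)=1/t$ for $t\geq1/2$, and put
\[
\jh_{k}=f(|u_{k}|^{2})\,j_{k},\qquad a_{k}=L_{k}^{-1/2}j_{k},\qquad b_{k}=L_{k}^{-1/2}\jh_{k}.
\]
Outside $Z_{k}$ we can write locally $u_{k}=\rho_{k}\exp(i\varphi_{k})$, and then $j_{k}=\rho_{k}^{2}d\varphi_{k}$ and $\jh_{k}=d\varphi_{k}$. Hence
\begin{equation}\label{polar}
d\jh_{k}=0,\qquad du_{k}\otimes du_{k}=d\rho_{k}\otimes d\rho_{k}+L_{k}\,a_{k}\otimes b_{k}\qquad\text{outside }Z_{k}.
\end{equation}
Also $\|w_{k}\|_{L^{2}}^{2}\leq C\ep_{k}^{2}L_{k}\to0$. So $w_{k}$ and $f(|u_{k}|^{2})-1$ are uniformly bounded and tend to zero in measure. By dominated convergence,
\begin{equation}\label{dominated}
w_{k}v\to0\quad\text{and}\quad f(|u_{k}|^{2})v\to v\quad\text{in }L^{2},\qquad\text{for each }v\in L^{2}(B_{1}).
\end{equation}
In particular $b_{k}\rightharpoonup\psi$ weakly in $L^{2}$.

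\vskip2mm
\noindent\textbf{Step 1: $db_{k}\to0$ in $W^{-1,2}(B_{1/2})$.}
The form $\jh_{k}$ is the pullback by $u_{k}$ of a fixed smooth $1$-form on the closed unit disk, so $|d\jh_{k}|\leq C|du_{k}|^{2}\leq C\ep_{k}^{-2}$. In view of \eqref{polar},
\[
|d\jh_{k}|\leq Cq_{k}\ \text{ on }B_{1/2},\qquad\text{where }q_{k}=\ep_{k}^{-2}\mathbf{1}_{Z_{k}\cap B_{1/2}}\leq16W_{k}.
\]
Let $U_{k}$ be the Euclidean Newtonian potential of $q_{k}$, so that $-\Delta_{\delta}U_{k}=q_{k}$ on $\RR^{n}$. Corollary \ref{potential} gives $U_{k}\leq CL_{k}$ on $B_{1/2}$, whence
\[
\int_{\RR^{n}}|DU_{k}|^{2}\,dx=\int_{\RR^{n}}q_{k}U_{k}\,dx\leq CL_{k}\,\ep_{k}^{-2}|Z_{k}|=o(L_{k}).
\]
For $\phi\in C_{c}^{\infty}(B_{1/2})$, it follows that
\[
\int|d\jh_{k}||\phi|\,dx\leq C\int q_{k}|\phi|\,dx=C\int DU_{k}\cdot D|\phi|\,dx\leq o(L_{k}^{1/2})\,\|D\phi\|_{L^{2}}.
\]
This proves the claim, and shows that $d\psi=0$ in $B_{1/2}$.

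\vskip2mm
\noindent\textbf{Step 2: The phase.}
By \eqref{coclosed}, the vector fields $Y_{k}^{i}=\sqrt{\det g_{k}}\,g_{k}^{il}(a_{k})_{l}$ satisfy $\partial_{i}Y_{k}^{i}=0$. They converge weakly to $\sqrt{\det g}\,g^{il}\psi_{l}$, so $\psi$ is co-closed. Let $0\leq\zeta\in C_{c}^{\infty}(B_{1/2})$. Using $f\geq1$ and then Lemma \ref{divcurl}, we get
\[
\int\zeta|a_{k}|_{g_{k}}^{2}\dvol_{g_{k}}\leq\int\zeta\,b_{k}(Y_{k})\,dx\longrightarrow\int\zeta|\psi|_{g}^{2}\dvol_{g}.
\]
Since $a_{k}\rightharpoonup\psi$ and $g_{k}\to g$ uniformly, this forces $a_{k}\to\psi$ in $L^{2}_{\loc}(B_{1/2})$. By \eqref{dominated}, we then also have $b_{k}\to\psi$ and $w_{k}a_{k}\to0$ in $L^{2}_{\loc}(B_{1/2})$.

\vskip2mm
\noindent\textbf{Step 3: The modulus.}
Here norms and integrals are taken with respect to $g_{k}$. Testing \eqref{modulus} with $\zeta w_{k}$ gives
\[
\int\zeta\Big(|dw_{k}|^{2}+2\ep_{k}^{-2}|u_{k}|^{2}w_{k}^{2}-2w_{k}|du_{k}|^{2}\Big)=-\int w_{k}\langle dw_{k},d\zeta\rangle\leq C\|w_{k}\|_{L^{2}}\|du_{k}\|_{L^{2}}=o(L_{k}).
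\]
On $Z_{k}$, the expression in parentheses is at least $-C\ep_{k}^{-2}$. Outside $Z_{k}$ we have $2|u_{k}|^{2}\geq1$, $2w_{k}\leq1$ and $|dw_{k}|^{2}=4\rho_{k}^{2}|d\rho_{k}|^{2}\geq2|d\rho_{k}|^{2}$. By \eqref{polar}, the expression is there at least $|d\rho_{k}|^{2}+4W_{k}-2L_{k}w_{k}\langle a_{k},b_{k}\rangle$. Thus, by Step 2 and \eqref{hypotheses},
\begin{equation}\label{modulussmall}
\frac{1}{L_{k}}\int_{B_{1}\setminus Z_{k}}\zeta\big(|d\rho_{k}|^{2}+4W_{k}\big)\leq2\int\zeta\langle w_{k}a_{k},b_{k}\rangle+\frac{C|Z_{k}|}{\ep_{k}^{2}L_{k}}+o(1)\longrightarrow0.
\end{equation}
On $Z_{k}$ both $e_{k}$ and $L_{k}|a_{k}||b_{k}|$ are at most $C\ep_{k}^{-2}$, so their integrals over $Z_{k}$ tend to zero. Now \eqref{strong} follows from \eqref{polar}, \eqref{modulussmall} and the convergence $a_{k}\otimes b_{k}\to\psi\otimes\psi$ in $L^{1}_{\loc}(B_{1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{eta}}
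If the theorem fails, there are $\Lambda$-solutions $(u_{k},\ep_{k},g_{k})$ with $\ep_{k}\to0$, $|u_{k}(0)|^{2}\leq1/2$ and energy $o(|\log\ep_{k}|)$. Let $\theta_{k}(r)$ be the non-decreasing quantity of Proposition \ref{monotonicity} at $x=0$. The gradient bound gives $|u_{k}|^{2}\leq3/4$ on $B_{c\ep_{k}}$, so
\[
\theta_{k}(\ep_{k})\geq c>0,\qquad\text{while}\qquad\theta_{k}(r_{0})=o(|\log\ep_{k}|).
\]
For large $k$, the interval $[\ep_{k}^{1/2},\ep_{k}^{1/4}]$ contains at least $c|\log\ep_{k}|$ disjoint intervals of the form $[r/8,2r]$. Choosing the one on which $\theta_{k}$ increases least, we obtain $r_{k}\in[\ep_{k}^{1/2},\ep_{k}^{1/4}]$ with
\begin{equation}\label{pinch}
\theta_{k}(2r_{k})-\theta_{k}(r_{k}/8)\to0.
\end{equation}
Put $L_{k}=\theta_{k}(r_{k})$, so that $c\leq L_{k}\leq|\log\ep_{k}|$. With $A_{k}(y)=r_{k}\,g_{k}(0)^{-1/2}y$, define
\[
\tilde{u}_{k}=u_{k}\circ A_{k},\qquad\tilde{\ep}_{k}=\ep_{k}/r_{k},\qquad\tilde{g}_{k}=r_{k}^{-2}A_{k}^{\ast}g_{k}.
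\]
The metric $\tilde{g}_{k}$ equals $\delta$ at the origin and has Lipschitz constant $O(r_{k})$. So these are $\Lambda$-solutions for large $k$, and $\tilde{g}_{k}\to\delta$. By \eqref{pinch} and $L_{k}\geq c$,
\begin{equation}\label{cone}
\frac{1}{L_{k}}\int_{B_{s}}\tilde{e}_{k}\dvol=\exp(-\chi sr_{k})\,s^{n-2}\,\frac{\theta_{k}(sr_{k})}{\theta_{k}(r_{k})}\longrightarrow s^{n-2}\qquad\text{for }\tfrac18\leq s\leq1.
\end{equation}
Moreover $\tilde{\ep}_{k}^{2}L_{k}\leq\ep_{k}|\log\ep_{k}|\to0$, and integrating \eqref{mono} over $[r_{k},2r_{k}]$ gives
\[
\tilde{\ep}_{k}^{-2}|\tilde{Z}_{k}|\leq Cr_{k}^{2-n}\int_{D_{r_{k}}(0)}W_{k}\dvol\leq C\big(\theta_{k}(2r_{k})-\theta_{k}(r_{k})\big)\to0.
\]
Thus Proposition \ref{compactness} applies along a subsequence. It yields a $1$-form $\psi$ on $B_{1/2}$, closed and co-closed for the Euclidean metric, which by \eqref{cone} satisfies
\[
s^{-n}\int_{B_{s}}|\psi|^{2}\,dx=2s^{-2}\qquad\text{for }\tfrac18\leq s<\tfrac12.
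\]
The components of $\psi$ are harmonic functions, so $|\psi|^{2}$ is subharmonic and the left-hand side is non-decreasing in $s$. This is a contradiction.\qed

\section{Convergence of solutions I: The regular part}

Let $u_{k}$ now be as in Theorem \ref{main}, and set $L_{k}=|\log\ep_{k}|$. By \eqref{energybound}, we may pass to a subsequence along which
\[
\mu_{k}\to\mu\ \text{ as measures},\qquad L_{k}^{-1/2}j_{k}\rightharpoonup\psi\ \text{ weakly in }L^{2}(M),
\]
and the tensor-valued measures $L_{k}^{-1}du_{k}\otimes du_{k}\dvol$ converge as well. Define the closed set
\[
\Sigma=\bigcap_{l\geq1}\overline{\bigcup_{k\geq l}Z_{k}},
\]
and let $\Sigma_{r}$ be the set of points of $\Mb$ at Euclidean distance less than $r$ from $\Sigma$.

\subsection{Density estimates}

\begin{prop}\label{density}
\begin{enumerate}
\item[(1)] For every $p\in\Mb$, the limit $\Theta(\mu,p)=\lim_{r\to0}r^{2-n}\mu(B_{r}^{N}(p))$ exists and is finite.
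\item[(2)] There are $c,r_{1}>0$ such that $\mu(B_{r}^{N}(p))\geq cr^{n-2}$ for all $p\in\Sigma$ and $r<r_{1}$.
\item[(3)] We have $H^{n-2}(\Sigma)<\infty$, and $\vol(\Sigma_{r})\leq Cr^{2}$ for $r<r_{1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a chart $\Phi$ at $p$ and put $G_{r}=\Phi(D_{r}(0))$. The energy of $u_{k}\circ\Phi$ in $D_{r}(0)$ is $L_{k}\mu_{k}(G_{r})$ if $p\in M$, and twice this if $p\in\partial M$. By Lemma \ref{reflection} and Proposition \ref{monotonicity}, $\exp(\chi r)r^{2-n}\mu_{k}(G_{r})$ is non-decreasing on $(0,r_{0})$. The same is then true for $\mu$, first outside a countable set of radii and then everywhere by left continuity. So $r^{2-n}\mu(G_{r})$ has a finite limit as $r\to0$. It remains to note that for small $r$,
\[
B^{N}_{(1-Cr)r}(p)\cap\Mb\subset G_{r}\subset B^{N}_{(1+Cr)r}(p).
\]

(2) Choose one $\Lambda$ in Lemma \ref{reflection} for the whole atlas, and write $p=\Phi(x)$ with $\Phi$ in the atlas and $x\in B_{1/2}$. Along a subsequence, there are $x_{k}\in B_{1/2}$ with $x_{k}\to x$ and $\Phi(x_{k})\in Z_{k}$. Fix $r<1/2$. Composing $u_{k}\circ\Phi$ and the components of $\Phi^{\ast}g$ with $y\mapsto x_{k}+ry$ produces a $\Lambda$-solution with parameter $\ep_{k}/r$. By Theorem \ref{eta}, for large $k$ the energy of $u_{k}\circ\Phi$ in $B_{r}(x_{k})$ is at least $\eta r^{n-2}|\log(\ep_{k}/r)|$. The map $\Phi$ is $\sqrt{\Lambda}$-Lipschitz and at most two-to-one. Dividing by $L_{k}$ and letting $k\to\infty$, we see that the closed ball of radius $2\sqrt{\Lambda}\,r$ about $p$ has $\mu$-measure at least $\eta r^{n-2}/2$.

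(3) By (2), a maximal disjoint family of balls $B^{N}_{r}(p_{i})$ with $p_{i}\in\Sigma$ has at most $c^{-1}K_{0}r^{2-n}$ members. The balls $B^{N}_{3r}(p_{i})$ cover $\Sigma_{r}$, and both assertions follow.
\end{proof}

\subsection{Identification of the regular part}

\begin{thm}\label{regular}
\begin{enumerate}
\item[(1)] In $L^{1}_{\loc}(\Mb\setminus\Sigma)$ we have $L_{k}^{-1}du_{k}\otimes du_{k}\to\psi\otimes\psi$ and $L_{k}^{-1}e_{k}\to|\psi|^{2}/2$.
\item[(2)] The form $\psi$ is smooth on $\Mb$, with $d\psi=0$, $d^{\ast}\psi=0$ and $\psi(\nu)=0$ on $\partial M$.
\end{enumerate}
\end{thm}

\begin{proof}
At each $p\in\Mb\setminus\Sigma$ there is a chart $\Phi$ whose image misses $Z_{k}$ for all large $k$. The vortex set of $u_{k}\circ\Phi$ is then empty, and Proposition \ref{compactness} applies with weak limit $\Phi^{\ast}\psi$. This proves (1), and shows that $d\psi=0$ weakly in $M\setminus\Sigma$.

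Next let $\xi$ be a smooth $2$-form with compact support in $M$. Let $\zeta_{r}:\Mb\to[0,1]$ be a Lipschitz function which vanishes on $\Sigma_{r}$, equals $1$ outside $\Sigma_{2r}$, and has $|d\zeta_{r}|\leq1/r$. Then $\int_{M}\langle\psi,d^{\ast}(\zeta_{r}\xi)\rangle\dvol=0$, so by Proposition \ref{density}(3),
\[
\Big|\int_{M}\zeta_{r}\langle\psi,d^{\ast}\xi\rangle\dvol\Big|\leq\frac{C}{r}\vol(\Sigma_{2r})^{1/2}\,\|\psi\|_{L^{2}(\Sigma_{2r})}\leq C\|\psi\|_{L^{2}(\Sigma_{2r})}.
\]
Letting $r\to0$, we conclude that $d\psi=0$ weakly in all of $M$.

Finally, \eqref{coclosed} and $j_{k}(\nu)=0$ give, in the limit,
\[
\int_{M}\langle\psi,d\phi\rangle\dvol=0\qquad\text{for all }\phi\in C^{\infty}(\Mb).
\]
On a coordinate ball or half-ball we can write $\psi=dh$ with $h\in W^{1,2}$. The last identity says that $h$ is weakly harmonic, with homogeneous Neumann condition on $\partial M$. Hence $h$ is smooth up to $\partial M$, and (2) follows.
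\end{proof}

Set $\mu_{s}=\mu\llcorner\Sigma$. Since $\vol(\Sigma)=0$, Theorem \ref{regular}(1) gives $\mu=\frac12|\psi|^{2}\dvol+\mu_{s}$. As $\psi$ is bounded, Proposition \ref{density} shows that $\Theta(\mu_{s},p)$ exists and
\begin{equation}\label{densitybounds}
c\leq\Theta(\mu_{s},p)=\Theta(\mu,p)<\infty\qquad\text{for every }p\in\Sigma.
\end{equation}
In particular $\supp(\mu_{s})=\Sigma$. Only the rectifiability of $\Sigma$ and the identity \eqref{stationary} remain to be proved.

\section{Convergence of solutions II: The singular part}

\begin{lemm}\label{tensor}
There is a bounded Borel field $P$ of symmetric endomorphisms of $T\Mb$, with $P\leq I$ and $\tr P\geq n-2$, such that
\begin{equation}\label{Pstationary}
\int\langle P,\nabla X\rangle\,d\mu_{s}=0\qquad\text{for all admissible }X.
\end{equation}
\end{lemm}

\begin{proof}
The tensor $du_{k}\otimes du_{k}$ is non-negative and has trace at most $2e_{k}$. By the Radon-Nikodym theorem, the limit of $L_{k}^{-1}du_{k}\otimes du_{k}\dvol$ is therefore $Q\mu$, with $Q$ symmetric, $Q\geq0$ and $\tr Q\leq2$. Put $P=I-Q$.

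Integrate \eqref{stress} for $u_{k}$ over $M$. There is no boundary term, because $\langle X,\nu\rangle=0$ and $\partial_{\nu}u_{k}=0$. Dividing by $L_{k}$ and passing to the limit, we get $\int\langle P,\nabla X\rangle\,d\mu=0$. By Theorem \ref{regular}(1), the contribution of $\Mb\setminus\Sigma$ to this integral is
\[
\int_{M}\Big(\frac{|\psi|^{2}}{2}\Div X-\langle\psi\otimes\psi,\nabla X\rangle\Big)\dvol=\int_{M}\Div\Big(\frac{|\psi|^{2}}{2}X-\psi(X)\psi^{\sharp}\Big)\dvol=0.
\]
The first equality uses $d\psi=0$ and $d^{\ast}\psi=0$, and the second uses $\langle X,\nu\rangle=\psi(\nu)=0$.
\end{proof}

\begin{prop}\label{blowup}
For $\mu_{s}$-a.e. $p$, the endomorphism $P(p)$ is the orthogonal projection onto an $(n-2)$-plane $\Pi_{p}$, and as $r\to0$ the measures $\mu_{p,r}(E)=r^{2-n}\mu_{s}(p+rE)$ converge to $\omega_{n-2}^{-1}\Theta(\mu_{s},p)\,H^{n-2}\llcorner\Pi_{p}$.
\end{prop}

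\begin{proof}
Let $p\in\Sigma$ be a Lebesgue point, with respect to $\mu_{s}$, of both $P$ and $\mathbf{1}_{\partial M}$. By the Besicovitch differentiation theorem, $\mu_{s}$-a.e. point has this property. Write $P_{0}=P(p)$ and $\Theta=\Theta(\mu_{s},p)$. Use the coordinates $x=F_{p}^{-1}$ of Section 2.2 to identify $T_{p}\Mb\subset\RR^{N}$ isometrically with $\RR^{n}$, so that $x(q)=q-p+O(|q-p|^{2})$.

By \eqref{densitybounds}, every sequence of radii tending to zero has a subsequence along which $\mu_{p,r}$ converges to a measure $\sigma$. This measure is supported in $\RR^{n}$ and satisfies
\begin{equation}\label{sigmaballs}
\sigma(B_{s})=\Theta s^{n-2}\qquad\text{for all }s>0.
\end{equation}
We claim that
\begin{equation}\label{flat}
\int\langle P_{0},DY\rangle\,d\sigma=0\qquad\text{for all }Y\in C_{c}^{\infty}(\RR^{n};\RR^{n}).
\end{equation}
The field $X=rY^{i}(x/r)\partial_{i}$ is supported in $B^{N}_{Cr}(p)$, and $\nabla X=DY(x/r)+O(r)$. If it is admissible, we insert it in \eqref{Pstationary}, multiply by $r^{2-n}$, and use the Lebesgue point property to obtain \eqref{flat} in the limit. This covers all $Y$ when $p\in M$. When $p\in\partial M$, it covers those $Y$ with $Y^{n}=0$ on $\{y^{n}=0\}$.

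In the latter case $\sigma$ is supported in $\{y^{n}=0\}$, since $p$ is a Lebesgue point of $\mathbf{1}_{\partial M}$. Taking $Y=y^{n}\tilde{Y}$ with $\tilde{Y}$ arbitrary, we find $\int\langle P_{0}\nu,\tilde{Y}\rangle\,d\sigma=0$, where $\nu=\nu(p)=\partial_{n}$. Hence $P_{0}\nu=0$. As $P_{0}$ is symmetric, $\langle P_{0},DY\rangle$ does not involve $Y^{n}$ at all, and \eqref{flat} again holds for every $Y$.

Now take $Y=\zeta v$ in \eqref{flat}, with $v$ a constant vector. This shows that the derivative of $\sigma$ in the direction $P_{0}v$ vanishes. So $\sigma$ is invariant under translations along the range $\Pi$ of $P_{0}$. In other words $\sigma=(H^{m}\llcorner\Pi)\times\lambda$, where $m=\dim\Pi$ and $\lambda$ is a Radon measure on $\Pi^{\perp}$. Since $P_{0}\leq I$, we have
\begin{equation}\label{rank}
m\geq\tr P_{0}\geq n-2.
\end{equation}
By Fubini's theorem, \eqref{sigmaballs} becomes
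\[
\Theta s^{n-2-m}=\omega_{m}\int_{\Pi^{\perp}}\Big(1-\frac{|z|^{2}}{s^{2}}\Big)_{+}^{m/2}d\lambda(z).
\]
The right-hand side is non-decreasing in $s$, so $m=n-2$. Letting $s\to0$ and $s\to\infty$, we get $\lambda(\{0\})=\lambda(\Pi^{\perp})=\Theta/\omega_{n-2}$. Thus $\sigma=\omega_{n-2}^{-1}\Theta\,H^{n-2}\llcorner\Pi$, regardless of the sequence of radii. Finally, equality in \eqref{rank} means that every non-zero eigenvalue of $P_{0}$ is $1$, so $P_{0}$ is the orthogonal projection onto $\Pi$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
By the lower bound in \eqref{densitybounds} and the usual comparison of measures through densities (\cite{simon}, Theorem 3.2), every $\mu_{s}$-null subset of $\Sigma$ is $H^{n-2}$-null. Proposition \ref{blowup} and Lemma \ref{tangent} therefore show that $\Sigma$ is countably $(n-2)$-rectifiable, that
\[
\mu_{s}=\omega_{n-2}^{-1}\,\Theta(\mu_{s},\cdot)\,H^{n-2}\llcorner\Sigma,
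\]
and that $P(y)$ is the orthogonal projection onto $T_{y}\Sigma$ for $H^{n-2}$-a.e. $y\in\Sigma$. At such points $\langle P,\nabla X\rangle=\Div_{T_{y}\Sigma}X$, so \eqref{Pstationary} is exactly \eqref{stationary}.
\end{proof}

\end{document}
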